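\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\bm{A}}
\newcommand{\X}{\bm{X}}
\newcommand{\Zm}{\bm{Z}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vu}{\bm{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\dfree}{d_{\mathrm{free}}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Quasi-Cyclic LDPC Codes:\\ A Converse to the Permanent Bound on the Minimum Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
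\maketitle

\begin{abstract}
Smarandache and Vontobel bounded the minimum Hamming distance of a quasi-cyclic (QC) code by a sum of permanents of its $J\times I$ weight matrix. Kasai recently showed that the bound is attained when this matrix is the all-one matrix. We prove a converse for every weight matrix: the best achievable distance is within a factor $(J+1)!$ of the bound, taken in the row-removed form of Butler and Siegel, and it is achieved for all large circulant sizes.

The bound is attained exactly by all non-degenerate weight matrices with $I=J+1$, by all weight matrices with two rows or with entrywise ordered columns, and by all weight matrices whose nonzero entries are at least $(J+1)!$. It is therefore exact for almost all weight matrices of each size. The same statements hold for the free Hamming distance of convolutional codes. Whether the bound is always exact remains open.
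\end{abstract}

\section{Introduction}

\IEEEPARstart{Q}{uasi-cyclic} (QC) low-density parity-check (LDPC) codes are usually designed in two steps. One fixes a proto-graph, or equivalently a $J\times I$ weight matrix $\A$, and then replaces each entry $a_{j,i}$ by an $r\times r$ circulant of weight $a_{j,i}$. The first step already limits the minimum Hamming distance, however large $r$ is. MacKay and Davey~\cite{MD} found the limit $(J+1)!$ for the all-one weight matrix. Smarandache and Vontobel~\cite[Th.~8]{SV} gave a bound for arbitrary $\A$ in terms of permanents, and Butler and Siegel~\cite[Sec.~V]{BS} lowered it for sparse matrices by removing rows. We write $D(\A)$ for the resulting bound. (See~\cite{FR} for bounds in terms of the degree distribution.)

These bounds are commonly used to compare proto-graphs, which presumes that they are close to the largest distance $d^*(\A)$ that a QC code with weight matrix $\A$ can have. However, they come from special codewords formed by maximal minors, and many terms may cancel in a combination of such codewords. Attainment has been verified by computer for individual matrices~\cite{SV,Boch}. When all column sums equal $2$, the question reduces to the study of inevitable cycles~\cite{Park}. The closest earlier work is that of Kasai~\cite{Kasai}, who proved that $d^*(\A)=(J+1)!$ for every all-one matrix with $2\le J<I$. His proof rests on a theorem of Draisma, Kahle, and Wiersig~\cite{DKW} about matrices whose entries are independent indeterminates, and it covers neither zero entries nor parallel edges.

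In this paper we treat arbitrary weight matrices. We show that
\[
  \frac{D(\A)}{(J+1)!}\le d^*(\A)\le D(\A)
\]
always holds, and that $d^*(\A)=D(\A)$ for five classes of weight matrices, two of which contain the all-one matrices. In particular, all eight bounds listed in~\cite{SV} for $(3,4)$-regular codes are attained, including the largest one, $54$. We also obtain closed-form bounds for regular type-$2$ and type-$3$ codes, as requested in~\cite[Sec.~V]{SV}, and show that they are optimal up to a constant factor. We do not prove that $d^*(\A)=D(\A)$ for all $\A$, and our circulant sizes are far larger than those used in practice.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:lower} characterizes $d^*(\A)$ and gives the general lower bounds. Section~\ref{sec:exact} presents the cases of equality, and Section~\ref{sec:regular} applies them to regular codes. Section~\ref{sec:concl} states what remains open. The longer proofs are in the appendices.

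\section{Definitions}
\label{sec:def}

\subsection{QC Codes and Convolutional Codes}

We write $[n]=\{0,\dots,n-1\}$, and $\bm{M}_{\cR,\cS}$ for the sub-matrix of $\bm{M}$ with row set $\cR$ and column set $\cS$. The weight $\wt(\cdot)$ of a polynomial, or of a vector of polynomials, is its total number of terms.

A QC code is the kernel of a $J\times I$ matrix over $\F[x]/\langle x^r-1\rangle$. The weights of the entries form the weight matrix $\A=[a_{j,i}]$, which is of type $M$ if no entry exceeds $M$. Throughout, $I>J\ge1$ and $\A$ has no zero column. (A zero column forces distance $1$.)

The proto-graph has $a_{j,i}$ edges between check $j$ and variable $i$. We number its $E=\sum_{j,i}a_{j,i}$ edges by $[E]$. A code is specified by exponents $p_e\in[r]$, $e\in[E]$, that are distinct on parallel edges. In the Tanner graph, an edge $e$ between $j$ and $i$ joins the variable node $(i,s)$ to the check node $(j,s+p_e)$ for every $s$ modulo $r$.

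Reading the same parity-check matrix over $\F(\!(y)\!)$ gives a convolutional code. By a theorem of Tanner~\cite{Tanner} (see~\cite[Eq.~(1)]{SV}), the distances of the two codes satisfy
\begin{equation}
  \dmin\le\dfree. \label{eq:tanner}
\end{equation}
We let $d^*(\A)$ be the largest value of $\dmin$ over all $r$ and all exponents.

\subsection{The Permanent Bound}

For $\cS\subseteq[I]$, let $\partial\cS\subseteq[J]$ be the set of rows that have a nonzero entry in some column of $\cS$.

\begin{definition}
A set $\cS$ is \emph{admissible} if $|\partial\cS|=|\cS|-1$ and
\[
  m(\cS)\triangleq\sum_{i\in\cS}\perm\big(\A_{\partial\cS,\,\cS\setminus i}\big)>0.
\]
We let $D(\A)$ be the minimum of $m(\cS)$ over all admissible sets.
\end{definition}

If $\cS$ is minimal subject to $|\partial\cS|<|\cS|$, then Hall's theorem shows that $\cS$ is admissible and that all permanents in $m(\cS)$ are positive. Hence $D(\A)$ is finite.

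Theorem~8 of~\cite{SV} says that $\dmin\le m(\cS)$ for every admissible set of size $J+1$. Applying it to the sub-matrices $\A_{\partial\cS,\cS}$, which amounts to the row removal of~\cite{BS}, gives
\begin{equation}
  d^*(\A)\le D(\A). \label{eq:upper}
\end{equation}

\begin{example}
For $\A=\left[\begin{smallmatrix}1&1&1\\0&0&a\end{smallmatrix}\right]$ with $a\ge1$, the bound of~\cite{SV} is $2a$, whereas $D(\A)=2$. So no general converse can hold without row removal.
\end{example}

\subsection{Generic Matrices}
\label{sec:generic}

Let $\Zm$ be the $J\times I$ matrix whose $(j,i)$ entry is the sum of indeterminates $z_e$, one for each edge between $j$ and $i$. Let $\X$ be the $J\times I$ matrix whose entry $X_{j,i}$ is an indeterminate if $a_{j,i}>0$ and is zero otherwise. A \emph{codeword} of $\Zm$ or of $\X$ is a vector of polynomials over $\F$ in the kernel of that matrix. Its \emph{support} is the set of positions of its nonzero components.

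The \emph{cost} $W(\mu)$ of a monomial $\mu$ is the product of the entries $a_{j,i}$ over the distinct variables $X_{j,i}$ that divide $\mu$. The cost of a polynomial or of a vector is the sum of the costs of its terms.

Let $\hat{\A}$ be obtained from $\A$ by adding an all-one row with index $*$ and with variables $X_{*,i}$. Expansion along this row gives $m(\cS)=\perm(\hat{\A}_{\partial\cS\cup\{*\},\cS})$. For a codeword $\vc$ of $\X$ we put
\[
  f_{\vc}\triangleq\sum_i X_{*,i}\,c_i ,
\]
which has the same weight and cost as $\vc$. We call $\vc$ \emph{homogeneous} if $f_{\vc}$ is homogeneous in the variables of each row and of each column. In that case every monomial of $f_{\vc}$ contains a variable from every column in the support of $\vc$.

The $j$th check says that $f_{\vc}$ vanishes when each $X_{*,i}$ is replaced by $X_{j,i}$. This substitution shifts all multi-degrees by the same amount. Therefore every homogeneous component of $f_{\vc}$ again comes from a codeword.

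\section{Minimum Hamming Distance Lower Bounds}
\label{sec:lower}

The main result of this section is Theorem~\ref{th:lower}. We prepare for it by eliminating first the circulant size and then the parallel edges. The following standard fact is a consequence of Ostrowski's theorem on Newton polytopes~\cite{Ost}.

\begin{lemma}
\label{lem:vertex}
Let $g$ and $h$ be nonzero polynomials over an integral domain, and let all monomials of $h$ be square-free. Then there is an injection from the monomials of $h$ to those of $gh$ that maps each monomial to a multiple of itself.
\end{lemma}

\begin{IEEEproof}
Let $\mu$ be a monomial of $h$. Give its variables degree $1$ and all other variables degree $-1$, and order monomials by degree, breaking ties lexicographically. Then $\mu$ is the leading monomial of $h$. If $\gamma_\mu$ is the leading monomial of $g$, then $\gamma_\mu\mu$ is that of $gh$. For $\mu'\ne\mu$, the monomial $\gamma_{\mu'}\mu'$ is strictly smaller in this order. So $\mu\mapsto\gamma_\mu\mu$ is injective.
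\end{IEEEproof}

\begin{theorem}
\label{th:generic}
The number $d^*(\A)$ equals the smallest weight of a nonzero codeword of $\Zm$. It also equals the largest free Hamming distance of a convolutional code with weight matrix $\A$.

With $D=D(\A)$, the exponents $p_e=(2D+1)^e$ give $\dmin=d^*(\A)$ for every $r\ge(2D+1)^E$. For fixed $\A$, independent uniform exponents do so with probability $1-O(1/r)$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:generic}. The achievability part adapts Kasai's argument for the all-one matrix~\cite{Kasai}.
\end{IEEEproof}

By this theorem, everything below also applies to convolutional codes. The next lemma replaces $\Zm$ by $\X$, which depends only on the zero pattern of $\A$. It is a multivariate relative of the weight-retaining property of Massey, Costello, and Justesen~\cite{MCJ}.

\begin{lemma}
\label{lem:cost}
There is a nonzero homogeneous codeword $\vc$ of $\X$ with $d^*(\A)\ge W(\vc)$.
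\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:cost}.
\end{IEEEproof}

It remains to bound the cost from below. This is easy when the support is small.

\begin{lemma}
\label{lem:rankone}
If the support of a nonzero codeword $\vc$ of $\X$ lies in an admissible set $\cS$, then $W(\vc)\ge D(\A)$.
\end{lemma}

\begin{IEEEproof}
Since $m(\cS)>0$, the matrix $\X_{\partial\cS,\cS}$ has a one-dimensional kernel over the field of rational functions. Choose $\cS_0\subseteq\cS$ minimal with $|\partial\cS_0|<|\cS_0|$. The minors $\Delta_i=\det(\X_{\partial\cS_0,\cS_0\setminus i})$, $i\in\cS_0$, are nonzero, and they form a codeword by Cramer's rule. They have no common factor, because $\Delta_i$ involves only the columns in $\cS_0\setminus i$. Hence there is a nonzero polynomial $g$ with $c_i=g\Delta_i$ for all $i\in\cS_0$. Lemma~\ref{lem:vertex} gives $W(\vc)\ge\sum_iW(\Delta_i)=m(\cS_0)$.
\end{IEEEproof}

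For larger supports the kernel has higher dimension, and codewords formed by different minors can partly cancel. The following theorem limits this effect. We use three parameters of $\A$:
\begin{itemize}
\item $a_{\min}$, the smallest nonzero entry;
\item $k$, the smallest number of nonzero entries in a column;
\item $\Pi$, the smallest product of the nonzero entries of a column.
\end{itemize}

\begin{theorem}
\label{th:lower}
Every weight matrix satisfies
\begin{align}
  d^*(\A)&\ge\min\Big\{1,\frac{a_{\min}}{(J+1)!}\Big\}\cdot D(\A), \label{eq:lower1}\\
  d^*(\A)&\ge(k+1)!\cdot\Pi. \label{eq:lower2}
\end{align}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

The loss in~\eqref{eq:lower1} does not grow with $I$ or with the entries of $\A$. For type-$1$ matrices, where $D(\A)\le(J+1)!$, only~\eqref{eq:lower2} is informative.

\section{Weight Matrices That Attain the Bound}
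\label{sec:exact}

We now turn to the cases in which $d^*(\A)$ can be given exactly.

\begin{theorem}
\label{th:exact}
We have $d^*(\A)=D(\A)$ under each of the following conditions.
\begin{enumerate}
\item[a)] $I=J+1$, and some $J\times J$ sub-matrix of $\A$ has nonzero permanent.
\item[b)] Every nonzero entry of $\A$ is at least $(J+1)!$.
\item[c)] Some column with exactly $k$ nonzero entries, whose product is $\Pi$, occurs at least $k+1$ times.
\item[d)] The columns can be ordered so that every row is non-decreasing.
\item[e)] $J\le2$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
In case~a) the set $[I]$ is admissible, so Lemmas~\ref{lem:cost} and~\ref{lem:rankone} apply. Case~b) follows from~\eqref{eq:lower1}. In case~c), $k+1$ copies of the column form an admissible set with $m(\cS)=(k+1)!\,\Pi$, which matches~\eqref{eq:lower2}. For cases~d) and~e), see Appendix~\ref{app:exact}.
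\end{IEEEproof}

If $I=J+1$ and all $J+1$ permanents are nonzero, then $[I]$ is the only admissible set. The bound of~\cite[Th.~8]{SV} is then attained in its original form.

For fixed size and zero pattern, case~b) covers a fraction $1-O(1/M)$ of the type-$M$ matrices. In this sense the bound is exact for almost all weight matrices. Cases~c)--e) allow small entries together with design rates arbitrarily close to $1$.

\begin{example}
Let $\A$ be the $3\times12$ matrix formed by four copies of each of the columns $(2,1,1)^{\mathsf T}$, $(1,2,1)^{\mathsf T}$, and $(1,1,2)^{\mathsf T}$. Here $k=3$ and $\Pi=2$, so $d^*(\A)=48$.

More generally, suppose that every column of $\A$ occurs at least $J+1$ times. Then case~c) applies if $\A$ is of type $1$, or if all columns have the same number of nonzero entries.
\end{example}

\section{Regular Type-$M$ QC/Convolutional Codes}
\label{sec:regular}

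A $J\times I$ weight matrix is $(J,I)$-regular if its column sums equal $J$ and its row sums equal $I$. We begin with $J=3$ and $I=4$.

\begin{example}
Corollaries~14 and~16 of~\cite{SV} list eight $(3,4)$-regular weight matrices, with upper bounds
\[
  24,\ 28,\ 30,\ 32,\ 32,\ 38,\ 40,\ 54.
\]
Codes of distance $24$ and $32$ are given there, and the best code reported for the last matrix has distance $34$. For each of the eight matrices, all four permanents are nonzero. By Theorems~\ref{th:generic} and~\ref{th:exact}, each bound is attained for all large $r$.
\end{example}

For general $J$, we obtain a closed form that reduces to $(J+1)!$ when $M=1$.

\begin{corollary}
Let $J=qM$ with positive integers $q$ and $M$. Every QC code with a $(J,I)$-regular type-$M$ weight matrix of size $J\times I$ satisfies
\[
  \dmin\le(J+1)\,M^J(q!)^M.
\]
For $I=J+1$ there are such codes with $\dmin=(q+1)\,M^J(q!)^M$, so the bound is optimal up to a factor of at most $M$. For $I=J+1$ and unrestricted type, the largest distance is exactly $2J^J$.
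\end{corollary}

\begin{IEEEproof}
Let $\cS$ be admissible and let $n=|\partial\cS|\le J$. Each column of $\A_{\partial\cS,\cS}/M$ is a convex combination of zero-one vectors with $q$ ones. By Br\`egman's theorem~\cite{Breg}, an $n\times n$ zero-one matrix with $q$ ones per column has permanent at most $(q!)^{n/q}$. Multilinearity gives $m(\cS)\le(n+1)M^n(q!)^{n/q}$, and the upper bound follows.

Next, take the block-diagonal matrix with $M$ blocks of size $q\times q$, each filled with the entry $M$, and append an all-one column. Omitting the last column leaves the permanent $M^J(q!)^M$. Omitting any other column leaves $M^{J-1}(q!)^M$. Theorem~\ref{th:exact}a) gives the stated distance, which is $2J^J$ when $M=J$.

Finally, let each column of an admissible set $\cS$ choose one of its $J$ edges. In a choice that reaches all $n$ rows, exactly two columns share a row, and either of them can be regarded as the omitted column. Thus $J\,m(\cS)$ is twice the number of such choices, and $m(\cS)\le2J^n\le2J^J$.
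\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}

The permanent bound determines the best distance of QC and convolutional codes with a given weight matrix up to a factor that depends only on $J$, and it is exact for the classes in Theorem~\ref{th:exact}. We know of no matrix with $d^*(\A)<D(\A)$. Our results leave the question open already for size $3\times5$, for instance for the matrix in~\cite[Cor.~19]{SV}. It would also be useful to know how small $r$ can be in Theorem~\ref{th:generic}.

\appendices

\section{Proof of Theorem~\ref{th:generic}}
\label{app:generic}

Let $\delta$ be the smallest weight of a nonzero codeword of $\Zm$.

We first show that $\dfree\le\delta$ for all exponents. Start with a codeword $\vu$ of weight $\delta$ and substitute $z_e=y^{p_e}$, one variable at a time. Before each substitution, write $\vu=(z_e-y^{p_e})^n\tilde{\vu}$ with $n$ maximal. Then $\tilde{\vu}$ is in the kernel of the current matrix, and it remains nonzero after the substitution. The resulting vector is the coefficient of $\varepsilon^n$ in $\vu|_{z_e=y^{p_e}+\varepsilon}$. Each term of $\vu$ contributes at most one term to this coefficient, so the weight does not increase. Together with~\eqref{eq:tanner}, this gives $\dmin\le\dfree\le\delta$.

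For the converse, assume that
\begin{equation}
  \sum_e n_ep_e\not\equiv0\pmod r
  \quad\text{for all nonzero $\bm{n}\in\mathbb{Z}^E$ with $\max_e|n_e|\le2D$.}
  \label{eq:free}
\end{equation}
Parallel edges then have distinct exponents, so the weight matrix is $\A$. Take a nonzero codeword of minimum weight. By~\eqref{eq:upper}, its weight is at most $D$. Its variable nodes and their neighbors form a connected subgraph of the Tanner graph, since otherwise a component would give a lighter codeword.

Choose a rooted spanning tree of this subgraph. Label each node by the vector in $\mathbb{Z}^E$ that counts the proto-graph edges on the tree path from the root, with sign $+$ from variable to check and sign $-$ from check to variable. An edge outside the tree closes a cycle of length at most $2D$. The signed count $\bm{n}$ of this cycle satisfies $\sum_e n_ep_e\equiv0$, so $\bm{n}=\bm{0}$ by~\eqref{eq:free}. Hence, along every copy of $e$ in the subgraph, the label of the check exceeds the label of the variable by the $e$th unit vector.

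Let $u_i$ be the sum of the Laurent monomials $z^{\bm\lambda}$ over the labels $\bm\lambda$ of the variable nodes $(i,s)$ in the subgraph. The label determines $s$, so no terms cancel. Every check node has even degree in the subgraph, so $\Zm\vu^{\mathsf T}=\bm0$. After multiplication by a monomial, $\vu$ is a codeword of $\Zm$. Thus $\dmin\ge\delta$.

It remains to verify~\eqref{eq:free}. For $p_e=(2D+1)^e$, the sum has absolute value less than $(2D+1)^E$. It is nonzero because the first nonzero $n_e$ is not divisible by $2D+1$. For uniform exponents, each of the fewer than $(4D+1)^E$ vectors $\bm{n}$ violates~\eqref{eq:free} with probability at most $2D/r$.

\section{Proof of Lemma~\ref{lem:cost}}
\label{app:cost}

Number the nonzero entries of $\A$ as $a_1,\dots,a_n$. The variables $z_e$ fall into corresponding blocks, and we identify the variable $X_b$ with the sum of the $a_b$ variables in block $b$. Omit one variable from each block, and call the remaining ones $z'$. Then $\F[z]=\F[X,z']$, and this change of variables preserves the degree in each block.

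We first prove the following claim.

\emph{If $s$ is the lexicographically smallest exponent of $X$ in a nonzero polynomial $\phi\in\F[X,z']$, then $\phi$ has at least $W(X^s)$ terms when written in the variables $z$.}

We use induction on $n$, the case $n=0$ being trivial. Write $\phi=\sum_\nu\nu\,\phi^\nu$, where $\nu$ runs over the $z$-monomials of block $n$ and $\phi^\nu$ involves only the other blocks. For an exponent $t$ of $(X_1,\dots,X_{n-1})$, let $\phi^\nu_t$ be the coefficient of $X^t$ in $\phi^\nu$. The corresponding coefficient of $\phi$ is $\sum_\nu\nu\,\phi^\nu_t$.

Put $\bar s=(s_1,\dots,s_{n-1})$. For $t<\bar s$ this coefficient vanishes, and hence so does every $\phi^\nu_t$. For $t=\bar s$ it is a nonzero multiple of $X_n^{s_n}$. So $\phi^\nu_{\bar s}\ne0$ for at least one $\nu$, and by Lemma~\ref{lem:vertex} for at least $a_n$ monomials $\nu$ if $s_n>0$. By induction, each of these $\phi^\nu$ has at least $W(X^{\bar s})$ terms. This proves the claim.

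By Theorem~\ref{th:generic}, $\Zm$ has a codeword $\vu$ of weight $d^*(\A)$. Write $\vu=\sum_\beta(z')^\beta\vc_\beta(X)$. Every $\vc_\beta$ is a codeword of $\X$. Let $|\beta|\in\mathbb{Z}^n$ be the vector of block degrees of $(z')^\beta$. Among all $\beta$ with $\vc_\beta\ne\bm0$, choose one for which $|\beta|$ is lexicographically largest.

Let $X^s$ be a monomial of the $i$th component of $\vc_\beta$, and consider the part of $u_i$ with block degrees $s+|\beta|$. By the choice of $\beta$, its smallest $X$-exponent is $s$, so it has at least $W(X^s)$ terms. Different pairs $(i,s)$ give disjoint parts of $\vu$. Therefore $\wt(\vu)\ge W(\vc_\beta)$. Passing to a nonzero homogeneous component of $\vc_\beta$, as in Section~\ref{sec:generic}, does not increase the cost.

\section{Proof of Theorem~\ref{th:lower}}
\label{app:lower}

Let $\vc$ be as in Lemma~\ref{lem:cost}, with support $\cL$. For a set $\cR$ of rows of $\hat{\A}$, put $\ell_i^{\cR}=\sum_{j\in\cR}X_{j,i}$. The check equations give
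\begin{equation}
  f_{\vc}=\sum_{i\in\cL}\ell_i^{\cR}\,c_i
  \quad\text{whenever $*\in\cR$.} \label{eq:ideal}
\end{equation}

\subsection{Proof of~\eqref{eq:lower1}}

We will find a monomial of $f_{\vc}$ that is divisible by a term of largest cost of some minor. This is a variant of the universal Gr\"obner basis property of maximal minors~\cite{BZ,Boo}. We prove it directly, by an argument in the spirit of tropical convexity and mean payoff games~\cite{AGG}.

Call the positions of the nonzero entries of $\hat{\A}$ \emph{cells}. A \emph{matching} is a set of cells in distinct rows and distinct columns, and its cost is the product of its entries. Give $X_{j,i}$ a real degree $w_{j,i}$ that is a small generic perturbation of $\log a_{j,i}$. Then $f_{\vc}$ has a unique monomial $\tau$ of largest degree, and of two matchings the one of larger degree has at least as large a cost.

For a real vector $v$ indexed by the rows of $\hat{\A}$, say that the cell $(j,i)$ \emph{wins} if
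\[
  w_{j,i}+v_j>w_{j',i}+v_{j'}
  \quad\text{for all other cells $(j',i)$ of column $i$.}
\]
Call a set of cells \emph{unavoidable} if it contains a winner for every $v$.

The set of cells $(j,i)$ with $i\in\cL$ and $X_{j,i}\mid\tau$ is unavoidable. Indeed, suppose that none of them wins for $v$, and give $X_{j,i}$ the degree $w_{j,i}+v_j$. By row homogeneity, $\tau$ is still the unique monomial of largest degree. In each column of $\cL$, replace one variable of largest degree by the sum of the other variables of that column. By~\eqref{eq:ideal}, with $\cR$ the set of all rows, this sends $f_{\vc}$ to zero. However, it raises the degree of no variable, and it preserves the degree of every variable dividing $\tau$. The image of $\tau$ therefore has larger degree than the images of all other monomials, a contradiction.

Let $\cF$ be a minimal unavoidable subset of these cells. For each $e\in\cF$ there is a vector $v^e$ for which $e$ is the only winner in $\cF$. We establish three properties.
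\begin{enumerate}
\item \emph{No two cells of $\cF$ share a row.} Suppose that $e\ne e'$ both lie in row $j$. Add a constant to $v^{e'}$ so that $v^e_j=v^{e'}_j$, and let $v$ be the componentwise maximum of the two vectors. A winner for $v$ also wins for each of the two vectors that agrees with $v$ in its row. A winner in $\cF$ must therefore be $e$ or $e'$. It then lies in row $j$ and wins for both vectors, which is impossible.

So $\cF=\{(j,\pi(j)):j\in\cR\}$ for some row set $\cR$ and some map $\pi$.

\item \emph{All cells of the columns $\pi(j)$ lie in rows of $\cR$.} Suppose that $(j',\pi(j))$ is a cell with $j'\notin\cR$. Take $v^e$ for $e=(j,\pi(j))$ and increase its entry $j'$ until $e$ no longer wins. No other cell of $\cF$ starts to win, a contradiction.

\item \emph{Let $j_0,\dots,j_{n-1}\in\cR$ be distinct, with $n\ge2$ and indices modulo $n$. If all $(j_{s+1},\pi(j_s))$ are cells, then}
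\[
  \sum_s w_{j_{s+1},\pi(j_s)}<\sum_s w_{j_s,\pi(j_s)}.
\]
Otherwise there are numbers $v_{j_s}$ with $w_{j_s,\pi(j_s)}+v_{j_s}\le w_{j_{s+1},\pi(j_s)}+v_{j_{s+1}}$ for all $s$, obtained by imposing equality for $s<n-1$. Let $e=(j_0,\pi(j_0))$. Add a common constant so that $v_{j_s}\ge v^e_{j_s}$ for all $s$, and let $v$ agree with $v^e$ in the other rows. The cells of $\cF$ in the rows $j_s$ do not win, by construction. The other cells of $\cF$ did not win for $v^e$, and so they do not win for $v$. This is again a contradiction.
\end{enumerate}

Property~3 with $n=2$ shows that $\pi$ is injective. Put $\cS=\pi(\cR)\subseteq\cL$. By Property~2 we have $\cR=\partial\cS\cup\{*\}$, so $\cS$ is admissible. Any other perfect matching of $\cR$ with $\cS$ differs from $\cF$ by cycles as in Property~3. Hence $\cF$ has the largest cost among these matchings, and
\[
  D(\A)\le\perm(\hat{\A}_{\cR,\cS})\le(J+1)!\prod_{(j,i)\in\cF}a_{j,i}.
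\]

If $\cS=\cL$, then $W(\vc)\ge D(\A)$ by Lemma~\ref{lem:rankone}. Otherwise, $\tau$ also contains a variable from a column in $\cL\setminus\cS$. This variable is not in row $*$, because $f_{\vc}$ is linear in that row and $\cF$ already has a cell there. Consequently,
\[
  W(\vc)\ge W(\tau)\ge a_{\min}\,D(\A)/(J+1)!.
\]

\subsection{Expansion Along a Column}

Let $\cR$ be a set of rows and $\cS$ a set of columns of $\hat{\A}$. An \emph{$(\cR,\cS)$-relation} is a nonzero polynomial that lies in the ideal $\langle\ell_i^{\cR}:i\in\cS\rangle$ and is homogeneous in the variables of each row. The next lemma gives relations a substitute for the co-factor expansion. Expanding in the variables of a single row or column is also the approach of~\cite{DKW}. Here we must allow zero entries and keep track of which variables occur.

\begin{lemma}
\label{lem:expand}
Let every column of $\cS$ have at least two cells in $\cR$, and let $l\in\cS$. Let $f$ be an $(\cR,\cS)$-relation that is not an $(\cR,\cS\setminus l)$-relation. Write $f=\sum_\alpha\alpha f_\alpha$, where $\alpha$ runs over the monomials in the variables of column $l$ and $f_\alpha$ is free of these variables.

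Then there are distinct monomials $\alpha_j$, one for each cell $(j,l)$ with $j\in\cR$, such that $X_{j,l}\mid\alpha_j$ and $f_{\alpha_j}$ is an $(\cR\setminus j,\cS\setminus l)$-relation.
\end{lemma}

\begin{IEEEproof}
Let $P$ be the polynomial ring in the variables outside column $l$, and let $\mathfrak a=\langle\ell_i^{\cR}:i\in\cS\setminus l\rangle\subset P$. The ring $P/\mathfrak a$ is an integral domain. Reducing the coefficients $f_\alpha$ modulo $\mathfrak a$ gives $\bar f=\ell_l^{\cR}g$ with $g\ne0$.

Fix $j$ and use a lexicographic order with $X_{j,l}$ first. Let $\alpha_j$ be the leading monomial of $\bar f$, which is $X_{j,l}$ times that of $g$. The $\alpha_j$ are distinct, as in the proof of Lemma~\ref{lem:vertex}. If $g$ has degree $n$ in $X_{j,l}$, then $\alpha_j$ has degree $n+1$ in this variable. Call $\alpha$ \emph{low} if its degree in $X_{j,l}$ is at most $n$.

Let $\lambda:P/\mathfrak a\to\F$ be a linear functional that vanishes on $\bar f_\alpha$ for all low $\alpha$. Applying it to coefficients, we find that $\lambda(\bar f)=\ell_l^{\cR}\lambda(g)$ is divisible by $X_{j,l}^{n+1}$. Since $\ell_l^{\cR}$ is coprime to $X_{j,l}$, this forces $\lambda(g)=0$, and so $\lambda(\bar f_{\alpha_j})=0$. It follows that $f_{\alpha_j}+h\in\mathfrak a$ for some sum $h$ of coefficients $f_\alpha$ with low $\alpha$. By row homogeneity, every monomial of $h$ has larger degree in row $j$ than $f_{\alpha_j}$ has.

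In each column $i\in\cS\setminus l$, choose a variable from a row in $\cR\setminus j$. Let $\sigma$ be the substitution that solves the equations $\ell_i^{\cR}=0$ for these variables, and let $\sigma'$ do the same for $\ell_i^{\cR\setminus j}=0$. The two images of the variable chosen in column $i$ differ by $X_{j,i}$. In the identity $\sigma(f_{\alpha_j}+h)=0$, collect the terms that have the same degree in row $j$ as $f_{\alpha_j}$. This gives $\sigma'(f_{\alpha_j})=0$. The kernel of $\sigma'$ is $\langle\ell_i^{\cR\setminus j}:i\in\cS\setminus l\rangle$, and the lemma follows.
\end{IEEEproof}

\subsection{Proof of~\eqref{eq:lower2}}

If every column of $\cS$ has at least $n$ cells in $\cR$, then every $(\cR,\cS)$-relation has at least $n!$ terms. This is trivial for $n=1$. For $n\ge2$, shrink $\cS$ to a minimal set for which the polynomial is still a relation, and apply Lemma~\ref{lem:expand} and induction. By~\eqref{eq:ideal}, we conclude that $N\triangleq\wt(\vc)\ge(k+1)!$.

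Now let $j\in[J]$ and $a_{j,l}>0$, and let $\mu$ be a monomial of $c_l$. The term $X_{j,l}\mu$ must cancel in the $j$th check. So there are a column $i\ne l$ and a monomial $\mu'$ of $c_i$ with
\begin{equation}
  X_{j,l}\,\mu=X_{j,i}\,\mu'. \label{eq:partner}
\end{equation}
We call the term $\mu'$ of $c_i$ a \emph{row-$j$ partner} of $\mu$. It is divisible by $X_{j,l}$ and agrees with $\mu$ outside row $j$. For fixed $(j,l)$, the pair $(i,\mu')$ determines $\mu$.

Hence $X_{j,l}$ divides at least $\wt(c_l)$ of the $N$ terms of $\vc$. The product of the costs of these $N$ terms is therefore at least
\[
  \prod_{l\in\cL}\ \prod_{j:\,a_{j,l}>0}a_{j,l}^{\wt(c_l)}\ge\Pi^N.
\]
The inequality of arithmetic and geometric means gives $W(\vc)\ge N\Pi\ge(k+1)!\,\Pi$.

\section{Proof of Theorem~\ref{th:exact}}
\label{app:exact}

Let $\vc$ be as in Lemma~\ref{lem:cost}, with support $\cL$. In each case we find an admissible set $\cS$ with $W(\vc)\ge m(\cS)$.

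\subsection{Ordered Columns}

Let the rows be non-decreasing, and let $n$ be the least integer with $|\partial[n]|<n$. Then $\cR_0=\partial[n]\cup\{*\}$ has $n$ elements. Since $\partial[i+1]=\partial\{i\}$, column $i$ has at least $\min\{i+2,n\}$ cells in $\cR_0$. In particular, $[n]$ is admissible.

We claim that for $p\in[n]$ and $\cR\subseteq\cR_0$ with $|\cR|=n-p$, every $(\cR,\{p,\dots,I-1\})$-relation $f$ satisfies
\[
  W(f)\ge\perm\big(\hat{\A}_{\cR,\{p,\dots,n-1\}}\big).
\]
By~\eqref{eq:ideal}, the case $p=0$ gives $W(\vc)\ge m([n])$.

We use downward induction on $p$. For $p=n-1$ and $\cR=\{j\}$, every monomial of $f$ is divisible by some $X_{j,i}$ with $i\ge p$. So $W(f)\ge a_{j,p}$.

For $p\le n-2$, every column $i\ge p$ has at least two cells in $\cR$. Let $l\ge p$ be the largest index for which $f$ is an $(\cR,\{l,\dots,I-1\})$-relation, and apply Lemma~\ref{lem:expand} to column $l$. Each $f_{\alpha_j}$ is in particular an $(\cR\setminus j,\{p+1,\dots,I-1\})$-relation. Since $a_{j,l}\ge a_{j,p}$, we obtain
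\[
  W(f)\ge\sum_{j\in\cR:\,a_{j,l}>0}a_{j,l}\,W(f_{\alpha_j})
  \ge\sum_{j\in\cR}a_{j,p}\,\perm\big(\hat{\A}_{\cR\setminus j,\{p+1,\dots,n-1\}}\big).
\]
The last sum is the expansion of the required permanent along column $p$.

\subsection{Two Rows}

The case $J=1$ is covered by the previous subsection. For $J=2$, write $a_i=a_{0,i}$ and $b_i=a_{1,i}$. We distinguish three cases.

First, suppose that two columns $l,l'\in\cL$ vanish in the same row, say $b_l=b_{l'}=0$. By homogeneity, $X_{0,l'}$ divides $c_l$ and $X_{0,l}$ divides $c_{l'}$. So $W(\vc)\ge a_l+a_{l'}=m(\{l,l'\})$. From now on, each row has at most one zero in $\cL$.

Second, suppose that $a_l=0$ and $b_{l'}=0$ with $l,l'\in\cL$. The check in row $0$ forces a third column $i\in\cL$, and both of its entries are nonzero. By homogeneity, a monomial $\mu$ of $c_i$ is divisible by $X_{1,l}X_{0,l'}$. By~\eqref{eq:partner}, its row-$0$ partner is divisible by $X_{1,l}X_{0,i}$, and its row-$1$ partner by $X_{0,l'}X_{1,i}$. The three monomials are distinct, so
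\[
  W(\vc)\ge b_la_{l'}+b_la_i+a_{l'}b_i=m(\{l,l',i\}).
\]

Third, suppose that one row has no zero in $\cL$, say $b_i>0$ for all $i\in\cL$. Let $W_0$ be the cost computed from the variables of row $0$ alone. The variables of row $1$ contribute a factor of at least $1+\sum_l(b_l-1)$ to the cost of a monomial, where the sum runs over the $l\in\cL$ for which $X_{1,l}$ divides it. The row-$1$ partners of the monomials of $c_l$ show that the terms of $\vc$ divisible by $X_{1,l}$ have total $W_0$-cost at least $W_0(c_l)$. Therefore
\begin{equation}
  W(\vc)\ge W_0(\vc)+\sum_{l\in\cL}(b_l-1)W_0(c_l)=\sum_{l\in\cL}b_l\,W_0(c_l). \label{eq:swap}
\end{equation}

For each $l\in\cL$ there are distinct $i,i'\in\cL\setminus l$ with $W_0(c_l)\ge a_i+a_{i'}$, as we now show.
\begin{itemize}
\item Suppose that $a_{i'}=0$ for some $i'\in\cL\setminus l$. Then $a_l>0$. By~\eqref{eq:partner}, a monomial of $c_l$ is divisible by some $X_{0,i}$ with $i\in\cL\setminus\{l,i'\}$.
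\item Otherwise, put $\cR=\{0,1\}$. Adding the two checks shows that $\ell_l^{\cR}c_l$ lies in the prime ideal $\langle\ell_i^{\cR}:i\in\cL\setminus l\rangle$, which does not contain $\ell_l^{\cR}$. So $c_l$ is an $(\cR,\cL\setminus l)$-relation. Pass to a minimal column set and apply Lemma~\ref{lem:expand} to one of its columns $i$. The choice $j=0$ gives a monomial of $c_l$ divisible by $X_{0,i}$. The choice $j=1$ gives a different monomial divisible by some $X_{0,i'}$ with $i'\in\cL\setminus\{l,i\}$.
\end{itemize}

In particular, $|\cL|\ge3$. Let $\cS$ consist of three columns of $\cL$ with the smallest entries $a_i$. This set is admissible, and~\eqref{eq:swap} yields
\[
  W(\vc)\ge\sum_{l\in\cS}b_l\sum_{i\in\cS\setminus l}a_i=m(\cS).
\]

\end{document}
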